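\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}{Definition}
\newtheorem{qstn}{Question}

\newtheoremstyle{nopunct}{\topsep}{\topsep}{\itshape}{}{\bfseries}{}{.5em}{}
\theoremstyle{nopunct}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\bc}{\mathsf{b}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\thry}[1]{\mathsf{#1}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Maximal independent families and self-dual tail sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

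\begin{abstract}
Bahrke and Trang showed that $\thry{DC}$ and the property of Baire for all sets of reals rule out a wide class of maximal $\sJ$-independent families on ordinals. We give a short proof which needs no choice. A maximal family lets one decide between a real and its complement, in a way that ignores finite changes, by taking the least element of a set of ordinals, and such a decision cannot have the property of Baire. It follows that under $\thry{AD}$ no ideal $\sJ$ on any ordinal carries a Dedekind infinite maximal $\sJ$-independent family. Our base theory is $\thry{ZF}$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\setcounter{subsection}{-1}
\subsection{Some Background}
Independent families go back to Fichtenholz and Kantorovich \cite{FK} and to Hausdorff \cite{Haus}. Zorn's lemma provides maximal ones, but these are hard to define. Miller \cite{miller} proved that a maximal independent family on $\omega$ is never analytic. Brendle, Fischer, and Khomskii \cite{BFK} observed that he uses only the property of Baire, so that there is no such family if every set of reals\footnote{As in \cite{BT}, $\R$ is the set of infinite co-infinite subsets of $\omega$. We write $\neg a$ for the complement of $a$, taken in $\omega$ or in $\kappa$ as appropriate.} has that property. The argument finds a perfect almost disjoint set of reals, each of which almost contains a boolean combination of the family. It then chooses these combinations and applies the $\Delta$-system lemma to make two of them compatible.

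He, Luo, and Zhang \cite{HLZ} recently gave another proof on $\omega$. It assumes countable choice for reals, and works equally from Lebesgue measurability or from the Ramsey property. They attach filters and ideals to disjoint pairs from a countable base for the space in which the family lives. There is also a related topological theorem of Todor\v{c}evi\'c and Uzc\'ategui \cite{TU}: a countable $T_1$ space with an analytic topology and no isolated points has two disjoint dense subsets.

\subsection{Passing to Arbitrary Ordinals}
Bahrke and Trang \cite{BT} study the following generalization.

\begin{defn}
Fix an ideal $\sJ$ on an ordinal $\kappa$. For $\sF\subseteq\wp(\kappa)$ put
$$\sR(\sF)=\{\bc(X,Y): X,Y\subseteq\sF\text{ are finite and disjoint}\},$$
where $\bc(X,Y)=\bigcap X\setminus\bigcup Y$ and $\bigcap\emptyset=\kappa$. The family $\sF$ is $\sJ$-independent if $\sR(\sF)\cap\sJ=\emptyset$. It is maximal if, in addition, no larger family is $\sJ$-independent.
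\end{defn}

Their main theorem is the following. Its last hypothesis is explained in Definitions \ref{density} and \ref{reduction} below.

\begin{thm*}[Bahrke, Trang {\cite[Theorem 25]{BT}}]
Assume $\thry{DC}$ and that every set of reals has the property of Baire. If $\sJ$ is an ideal on an ordinal, then no $\sJ$-independent family $\sF$ satisfying $\fin\le\langle\sJ,\id_\sJ(\sF)\rangle$ is maximal.
\end{thm*}

They deduce that there is no infinite maximal $\sJ$-independent family on a cardinal $\kappa$ in each of three settings:
\begin{itemize}
\item $\thry{AD}+\thry{DC}_\R$ with $\kappa<\Theta$;
\item $\thry{AD}+\thry{DC}_\R+V=L(\R,J)$ for a set of ordinals $J$;
\item $\thry{AD}^++V=L(\wp(\R))$.
\end{itemize}
In these applications $\sJ$ is $\omega_1$-complete, or else $\kappa$ has countable cofinality and $\sJ$ lies between the ideal of bounded sets and $[\kappa]^{<\kappa}$. Their base theory includes the assertion that infinite sets are Dedekind infinite.

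The proof in \cite{BT} follows Miller's plan. The combinations are chosen in a generic extension by $\thry{Col}(\omega_1,\wp(\kappa))$, and $\thry{DC}$ serves to control that extension. For the third setting the proof has to be repeated in an inner model of $\thry{DC}$.

Our proof never chooses combinations. Two combinations with a point in common are automatically compatible, and the points are well-ordered. So we take the union of \emph{all} the combinations which decide a given set and ask on which side its least point lies. This one step replaces the perfect set, the $\Delta$-system, and the forcing. The results are as follows.

\begin{thm*}\textbf{\ref{main}.}
If $\sF$ is a maximal $\sJ$-independent family on an ordinal and $\sF$ has a reduction, then some set of reals lacks the property of Baire.
\end{thm*}

Every witness to $\fin\le\langle\sJ,\id_\sJ(\sF)\rangle$ is a reduction, so this is the theorem of Bahrke and Trang without $\thry{DC}$. Its proof uses only Lemmas \ref{tail} and \ref{basic}. The applications then need no inner models and no assumptions on the ideal.

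\begin{cor*}\textbf{\ref{all}.}
Assume that every set of reals has the property of Baire, as is the case under $\thry{AD}$. For any ideal $\sJ$ on any ordinal, no Dedekind infinite $\sJ$-independent family is maximal.
\end{cor*}

The idea of choosing between a real and its opposite by comparing invariants in a linear order is Sierpi\'nski's \cite{sier}. What we add is the invariant that a maximal independent family supplies.

\section{Tail Sets and the Property of Baire}

Everything in this section is classical. We include proofs of the two lemmas to make plain that they use no choice.

Identify $\wp(\omega)$ with $2^\omega$, and let $N_s$ be the basic open set determined by $s\in2^{<\omega}$. A set has the property of Baire if it differs from an open set by a meagre set. Such a set is either meagre or comeagre in some $N_s$. Since $\wp(\omega)\setminus\R$ is countable, it does not matter whether we work in $\R$ or in $\wp(\omega)$. The Baire category theorem for $2^\omega$ holds in $\thry{ZF}$, so two sets which are comeagre in $N_s$ must meet.

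\begin{fact}[see {\cite[Theorem 33.3]{jech}}]\label{ad}
Under $\thry{AD}$ every set of reals has the property of Baire, and every well-orderable set of reals is countable.
\end{fact}

\begin{defn}
A set $S\subseteq\R$ is a tail set if $x\in S\leftrightarrow y\in S$ whenever $x\sd y$ is finite. It is self-dual if it contains exactly one of $x$ and $\neg x$ for every $x\in\R$.
\end{defn}

\begin{lem}\label{tail}
A self-dual tail set does not have the property of Baire.
\end{lem}
\begin{proof}
If such a set $S$ had the property of Baire, one of $S$ and $\R\setminus S$ would be comeagre in some $N_s$. Flipping every bit not fixed by $s$ is a homeomorphism of $N_s$ which sends each $x$ to a finite modification of $\neg x$. It therefore exchanges $S\cap N_s$ with $(\R\setminus S)\cap N_s$. So these disjoint sets are both comeagre in $N_s$, which is impossible.
\end{proof}

The next lemma is needed only for Corollary \ref{all}. Under $\thry{AD}$ it is immediate from Fact \ref{ad}.

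\begin{lem}\label{wo}
If every set of reals has the property of Baire, then every well-orderable $E\subseteq\wp(\omega)$ is meagre.
\end{lem}
\begin{proof}
Otherwise $E$ is comeagre in some $N_s$. For any $x\subseteq\omega$ with $x\cap|s|=\emptyset$, the map $y\mapsto y\sd x$ is a homeomorphism of $N_s$, so $E$ meets its image and $x=y\sd z$ for some $y,z\in E$. Thus $\langle a,y,z\rangle\mapsto a\sd y\sd z$ maps the well-orderable set $\wp(|s|)\times E\times E$ onto $\wp(\omega)$, and we may fix a well-ordering of $\R$. The reals $x$ whose least finite modification precedes the least finite modification of $\neg x$ form a self-dual tail set, contrary to Lemma \ref{tail}.
\end{proof}

\section{Independent Families}

Throughout, $\sJ$ is an ideal on an ordinal $\kappa$ and $\sF$ is a $\sJ$-independent family. The following ideal originates with Shelah \cite{shelah}; see also Fischer and Montoya \cite{FM}.

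\begin{defn}\label{density}
The density ideal $\id_\sJ(\sF)$ consists of those $a\subseteq\kappa$ such that every $B\in\sR(\sF)$ has a subset $C\in\sR(\sF)$ with $C\cap a\in\sJ$.
\end{defn}

\begin{lem}\label{basic}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] $\id_\sJ(\sF)$ is an ideal which includes $\sJ$ and is disjoint from $\sR(\sF)$.
\item[\textup{(ii)}] If $B,C\in\sR(\sF)$ have a point in common, then $B\cap C\in\sR(\sF)$.
\item[\textup{(iii)}] If $\sF$ is maximal and $a\subseteq\kappa$, then some $B\in\sR(\sF)$ has $B\setminus a\in\sJ$ or $B\cap a\in\sJ$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Clearly $\id_\sJ(\sF)$ includes $\sJ$ and is closed under subsets. For the union of two members, shrink $B$ twice. No $B\in\sR(\sF)$ belongs to it, since any $C\subseteq B$ in $\sR(\sF)$ has $C\cap B=C\notin\sJ$.

(ii) A point of $\bc(X,Y)\cap\bc(X',Y')$ lies in every member of $X\cup X'$ and in no member of $Y\cup Y'$. So these two finite sets are disjoint, and the intersection is $\bc(X\cup X',Y\cup Y')\in\sR(\sF)$.

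(iii) If $a\in\sF$, take $B=a$. If not, this says exactly that $\sF\cup\{a\}$ fails to be $\sJ$-independent.
\end{proof}

\begin{defn}\label{reduction}
A reduction for $\sF$ is a map $\Sigma:\R\to\wp(\kappa)$ such that for all $x,y\in\R$:
\begin{enumerate}
\item[\textup{(1)}] $\Sigma(\neg x)\sd\neg\Sigma(x)\in\sJ$;
\item[\textup{(2)}] if $x\cap y$ is finite, then $\Sigma(x)\cap\Sigma(y)\in\id_\sJ(\sF)$.
\end{enumerate}
\end{defn}

The hypothesis $\fin\le\langle\sJ,\id_\sJ(\sF)\rangle$ of \cite{BT} says that there is a reduction for which, moreover, neither $\Sigma(x)$ nor $\neg\Sigma(x)$ is ever in $\sJ$. We have no use for this extra requirement. In the classical case, $\kappa=\omega$ and $\sJ=\fin$, the identity map is a reduction.

\begin{thm}\label{main}
If $\sF$ is maximal and has a reduction, then there is a self-dual tail set. In particular, some set of reals lacks the property of Baire.
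\end{thm}
\begin{proof}
Let $\Sigma$ be a reduction and $\sI=\id_\sJ(\sF)$. For $x\in\R$ put
$$O(x)=\bigcup\{B\in\sR(\sF): B\setminus\Sigma(x)\in\sI\}\subseteq\kappa.$$
We make three observations.

(a) \emph{$O(x)\cup O(\neg x)$ is nonempty.} By maximality and (1), some $B\in\sR(\sF)$ has $B\setminus\Sigma(x)\in\sJ$ or $B\setminus\Sigma(\neg x)\in\sJ$. This $B$ is nonempty, and $\sJ\subseteq\sI$.

(b) \emph{$O(x)$ and $O(\neg x)$ are disjoint.} Suppose $B$ and $C$ witness that one point belongs to $O(x)$ and to $O(\neg x)$, respectively. Then $B\cap C\in\sR(\sF)$ by Lemma \ref{basic}(ii). But by (2),
$$B\cap C\subseteq\big(B\setminus\Sigma(x)\big)\cup\big(C\setminus\Sigma(\neg x)\big)\cup\big(\Sigma(x)\cap\Sigma(\neg x)\big)\in\sI,$$
which contradicts Lemma \ref{basic}(i).

(c) \emph{If $x\sd y$ is finite, then $O(x)=O(y)$.} By (2) we have $\Sigma(x)\cap\Sigma(\neg y)\in\sI$, and so $\Sigma(x)\setminus\Sigma(y)\in\sI$ by (1). Hence $O(x)\subseteq O(y)$, and symmetrically $O(y)\subseteq O(x)$.

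By (a) we may define
$$S=\big\{x\in\R:\min\big(O(x)\cup O(\neg x)\big)\in O(x)\big\}.$$
This set is self-dual by (b) and is a tail set by (c). By Lemma \ref{tail} it does not have the property of Baire.
\end{proof}

This completes the proof of the main theorem. For the applications we need to produce reductions. The construction is that of \cite[Lemmas 18 and 24]{BT}, with two changes. Nowhere dense sets take the place of points, and the completeness of $\sJ$, which was used there to keep $\Sigma(x)$ out of $\sJ$, is no longer needed.

\begin{lem}\label{exists}
Assume every well-orderable subset of $\wp(\omega)$ is meagre. If $\sF$ is Dedekind infinite, then $\sF$ has a reduction.
\end{lem}
\begin{proof}
Let $\langle a_n:n<\omega\rangle$ be a sequence of distinct members of $\sF$, and define $h:\kappa\to\wp(\omega)$ by $h(\alpha)=\{n:\alpha\in a_n\}$.

We claim that $h^{-1}[K]\in\id_\sJ(\sF)$ for every nowhere dense $K$. Given $\bc(X,Y)\in\sR(\sF)$, take $m$ such that $a_n\notin X\cup Y$ for all $n\ge m$. Define $s\in2^m$ by $s(n)=1\leftrightarrow a_n\in X$, and extend $s$ to some $t$ with $N_t\cap K=\emptyset$. The finite sets
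$$X'=X\cup\{a_n:t(n)=1\}\quad\text{and}\quad Y'=Y\cup\{a_n:t(n)=0\}$$
are disjoint, and $h$ maps $\bc(X',Y')$ into $N_t$. So $\bc(X',Y')$ is a subset of $\bc(X,Y)$ which misses $h^{-1}[K]$, as claimed.

The range of $h$ is well-orderable, so it is covered by a sequence $\langle K_i:i<\omega\rangle$ of nowhere dense sets. Let $\pi(\alpha)$ be the least $i$ with $h(\alpha)\in K_i$, and put $\Sigma(x)=\pi^{-1}[x]$. This map preserves complements and intersections. By the claim, the $\pi$-preimage of a finite set is in $\id_\sJ(\sF)$. Hence $\Sigma$ is a reduction.
\end{proof}

\begin{cor}\label{all}
Assume that every set of reals has the property of Baire, as is the case under $\thry{AD}$. For any ideal $\sJ$ on any ordinal, no Dedekind infinite $\sJ$-independent family is maximal.
\end{cor}
\begin{proof}
Such a family has a reduction by Lemmas \ref{wo} and \ref{exists}, so Theorem \ref{main} applies.
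\end{proof}

In the base theory of \cite{BT} infinite and Dedekind infinite mean the same, so Corollary \ref{all} contains Corollaries 26 and 27 and Theorem 28 of that paper. In that base theory it also settles their Question 3, which concerns $V=L(\thry{On}^\omega)+\thry{AD}+\neg\thry{DC}$: there is no infinite maximal independent family on an ordinal there either.

\begin{remark}
Finite families must be excluded from Corollary \ref{all}, since the empty family is maximal when $\sJ$ is prime. Nor can the ordinal be replaced by an arbitrary set. Let $\sJ$ be the meagre ideal on $\wp(\omega)$. The sets $\{y\subseteq\omega:n\in y\}$, for $n<\omega$, form a $\sJ$-independent family whose combinations include every $N_s$. If all sets of reals have the property of Baire, this family is maximal.
\end{remark}

\section{Measure and the Ramsey Property}

The property of Baire entered only through Lemmas \ref{tail} and \ref{wo}. Standard arguments give the analogues of these lemmas for the other two regularity properties considered on $\omega$ in \cite{HLZ}.

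\begin{prop}
Assume either $\omega\to(\omega)^\omega_2$, or that $\thry{DC}$ holds and every set of reals is Lebesgue measurable. For any ideal $\sJ$ on any ordinal, no Dedekind infinite $\sJ$-independent family is maximal.
\end{prop}
\begin{proof}
By Theorem \ref{main} and Lemma \ref{exists}, it is enough to show that there is no self-dual tail set $S$ and that every well-ordered $E\subseteq\wp(\omega)$ is meagre.

Take the case of measure first. The set $S$ would have measure $1/2$, since complementation preserves the coin-tossing measure, and this violates Kolmogorov's zero-one law. By the theorem of Shelah and Raisonnier \cite{rais}, $\thry{DC}$ and the measurability of all sets of reals imply that $\omega_1$ does not inject into $\R$. So $E$ is countable.

Now assume $\omega\to(\omega)^\omega_2$. We use the interval colouring that Mathias \cite{mathias} applied to filters. Colour $z=\{z_0<z_1<\cdots\}$ according to whether $\bigcup_i[z_{2i},z_{2i+1})$ is in $S$. Deleting $z_0$ changes the colour, so there is no homogeneous set. Hence $S$ cannot exist.

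Finally, say that $e$ splits $z$ if $z\cap e$ and $z\setminus e$ are both infinite. Suppose every infinite $z\subseteq\omega$ is split by a member of $E$, and colour $z$ according to whether $\min z$ belongs to the least such member. That member is the same for all final segments of $z$, so these take both colours, and again there is no homogeneous set. Therefore some infinite $z$ is split by no member of $E$. The sets which do not split $z$ form a meagre set, so $E$ is meagre.
\end{proof}

Lemma \ref{exists} starts from an injection of $\omega$ into $\sF$, and we do not know whether this can be avoided.

\begin{qstn}
Does $\thry{ZF}+\thry{AD}$ prove that an infinite, Dedekind finite $\sJ$-independent family on an ordinal is never maximal?
\end{qstn}

\end{document}
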